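\documentclass[prd, aps, nobibnotes, nofootinbib, eqsecnum, preprint, amsmath, amssymb]{revtex4-1}
\usepackage{hyperref}

\begin{document}

\title{Complete Bianchi type-I cosmologies from the nonperturbative renormalization group flow of quantum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the entire history of the renormalization group improved Bianchi type-I universe, without expanding the running couplings $G(k)$ and $\Lambda(k)$ and without an ansatz for the cutoff $k(t)$. For the full Einstein-Hilbert flow with the optimized regulator, we prove that every trajectory through an explicit weak coupling region reaches the ultraviolet fixed point, and that the matter density fixes the cutoff uniquely along it. For a conserved fluid with $p=\Omega\rho$, $-1<\Omega\le1$, every anisotropic solution begins as a vacuum Kasner universe, even for stiff matter. On the separatrix the universe isotropizes if and only if $\Omega<1$, whatever its shear, and for stiff matter we find the exact map from the initial to the final exponents. Trajectories running to positive $\Lambda$ end in de Sitter space. On those running to negative $\Lambda$, a critical shear separates recollapse from a breakdown of the improved equations. We also prove that if the cutoff is instead tied to the Hubble rate, then on the first two kinds of trajectory any anisotropy forces a negative energy density before the fixed point is reached.
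\end{abstract}

\maketitle

\section{Introduction}

General relativity describes gravity accurately at long distances, but it is not perturbatively renormalizable and its cosmological solutions begin at a singularity. In the asymptotic safety scenario~\cite{Weinberg}, the short distance behaviour of gravity is governed by an interacting fixed point of the renormalization group (RG). The simplest setting for this idea is the Einstein-Hilbert truncation of the effective average action~\cite{Reuter}, where Newton's constant $G(k)$ and the cosmological constant $\Lambda(k)$ depend on an infrared cutoff $k$. Numerical integration~\cite{RS02} shows three kinds of trajectories leaving the fixed point. They are called types Ia, IIa and IIIa, and they run towards negative, zero and positive $\Lambda$ respectively. This global picture does not follow from the existence of the fixed point, since closely related flows have limit cycles~\cite{LitimSatz,Nink}.

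Bonanno and Reuter~\cite{BR} inserted the running couplings into Einstein's equations for a Friedmann-Lema\^itre-Robertson-Walker (FLRW) universe. If matter is conserved, the Bianchi identity relates the cutoff to the density by $8\pi\rho=-\partial_k\Lambda/\partial_kG$. The idea of using this relation to set the scale is due to Babi\'c, Guberina, Horvat and \v{S}tefan\v{c}i\'c~\cite{Babic} and to Reuter and Saueressig~\cite{RS05}. The latter constructed complete FLRW histories, mostly numerically. They found that the running can stop at a nonzero $k$ and produce a de Sitter era. They also stressed that the construction makes sense only if the cutoff varies monotonically with the expansion.

The anisotropic Bianchi I universe was studied at late times by Mandal, Gangopadhyay and Lahiri~\cite{MGL}, who expanded $G$ and $\Lambda$ in powers of $k$, and $k$ in powers of $1/t$. For a fluid with $p=\Omega\rho$, they concluded that the late time cosmological constant must vanish, that the shear must vanish if $0<\Omega<1$, and that dust and stiff matter need not isotropize. Chen, Ishibashi, Mandal and Ohta~\cite{CIMO} dropped the separate conservation of matter and used a cutoff built from the Hubble rate. With series and numerical methods they found isotropization for $\Omega<1$, and for all fluids when $\Lambda$ stays positive. Chen, Fan, Mandal and Ohta~\cite{CFMO} added the logarithmic terms that occur for radiation. All three works use the small $k$ expansion of the couplings. At the other extreme, D'Odorico and Saueressig~\cite{DS} studied vacuum Bianchi models in the fixed point regime. We know of no work that joins the two regimes for an anisotropic universe, or that proves the monotonicity needed to do so even in the isotropic case.

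In this paper we solve the cosmological equations of~\cite{MGL} for the full flow, at all times and for arbitrary shear. The main step concerns the flow itself. For the optimized regulator we construct an invariant region, prove that the flow in it converges to the fixed point, and prove that $-\partial_k\Lambda/\partial_kG$ increases strictly with $k$ there. No numerical integration is used. The cosmology then reduces to one quadrature, whose solutions we classify on all three types of trajectory. The classification contains effects that the late time series cannot see, such as a vacuum Kasner singularity for stiff matter and a critical shear on type Ia trajectories. It also shows that the restrictions on the shear and on $\Lambda$ found in~\cite{MGL} come from the ansatz for $k(t)$. Finally, we show that anisotropic solutions with a Hubble-type cutoff cannot be extended to the fixed point with nonnegative density.

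Sec.~\ref{flow} establishes the global properties of the flow. Sec.~\ref{Bianchi} applies them to the Bianchi I universe, and Sec.~\ref{concl} discusses the results and their limits.

\section{Global flow of $G$ and $\Lambda$}\label{flow}

Let $\tilde g=k^2G$ and $\lambda=\Lambda/k^2$. The Einstein-Hilbert flow in four dimensions is~\cite{Reuter}
\begin{align}
k\partial_kG&=\eta_NG\,,\qquad \eta_N=\frac{\tilde gB_1}{1-\tilde gB_2}\,,\label{flowG}\\
k\partial_k\Lambda&=\eta_N\Lambda+\frac{k^4G}{2\pi}\left[10\Phi^1_2(-2\lambda)-8\Phi^1_2(0)-5\eta_N\tilde\Phi^1_2(-2\lambda)\right],\label{flowL}
\end{align}
where
\begin{align}
B_1&=-\frac1{3\pi}\left[18\Phi^2_2(-2\lambda)-5\Phi^1_1(-2\lambda)+4\Phi^1_1(0)+6\Phi^2_2(0)\right],\notag\\
B_2&=\frac1{6\pi}\left[18\tilde\Phi^2_2(-2\lambda)-5\tilde\Phi^1_1(-2\lambda)\right].
\end{align}
We use the optimized regulator $R^{(0)}(z)=(1-z)\theta(1-z)$~\cite{Litim}, as in~\cite{CIMO,CFMO}. Its threshold functions are $\Phi^p_n(w)=(1+w)^{-p}/n!$ and $\tilde\Phi^p_n(w)=(1+w)^{-p}/(n+1)!$.

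Introduce the variables
\begin{equation}
u=\frac1{1-2\lambda}\,,\qquad x=u-1\,,\qquad h=\frac{\tilde g}{12\pi}\,,
\end{equation}
and the polynomials
\begin{gather}
A=9u^2-5u+7\,,\qquad C=6u^2-5u\,,\qquad D=97u^2+10u\,,\notag\\
E=24u^2-15u+14\,,\qquad F=14-43u+47u^2-12u^3\,.
\end{gather}
Then
\begin{equation}
\eta_N=-\frac{4Ah}{1-Ch}\,,\qquad k\partial_k\Lambda=k^2\left[\eta_N\lambda+h(30u-24-5\eta_Nu)\right].
\end{equation}
The two functions of $k$ which enter the cosmology are
\begin{equation}
r=-\frac{\partial_k\Lambda}{\partial_kG}\,,\qquad \mu=Gr+\Lambda\,,\qquad\text{with}\qquad \partial_k\mu=G\,\partial_kr\,.
\label{rmu}
\end{equation}
Since $10uA-(15u-12)C=D$, we have
\begin{equation}
\mu=k^2m\,,\qquad m=\frac N{2A}\,,\qquad N=15u-12+Dh\,,
\label{m}
\end{equation}
and the flow takes the form
\begin{equation}
k\partial_k\lambda=-2\lambda-\eta_N(m-\lambda)\,,\qquad k\partial_kh=(2+\eta_N)h\,.
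\label{dimless}
\end{equation}
Let a prime denote $d/d\tau=\frac12(1-Ch)\,k\partial_k$. Using $E=C+2A$ and $F=(u-1)(C-2A)+2u(15u-12)$, we obtain the polynomial system
\begin{equation}
u'=u\left(1-u+Fh+2uDh^2\right),\qquad h'=h(1-Eh)\,.
\label{poly}
\end{equation}
In every region used below, $1-Ch$ lies between two positive constants. Hence $\partial_kG<0$ there for $h>0$, and $\tau\to\pm\infty$ corresponds to $\ln k\to\pm\infty$.

We will need that $F>0$ for $0<u\le5/2$. For $u\le1$ this follows from $F\ge14-43u+35u^2>0$. For $0\le x\le3/2$ it follows from $F=6+15x+11x^2-12x^3\ge6+15x-7x^2>0$.

\subsection{An invariant region}

Define
\begin{equation}
\phi(u)=\frac{131}4+\kappa\left(u-\frac54\right)^2,\qquad
\kappa=\begin{cases}180\,,&u\le5/4\,,\\ 24\,,&u>5/4\,,\end{cases}
\end{equation}
and consider the compact region
\begin{equation}
\mathcal T=\left\{1\le u\le\tfrac52\,,\quad 0\le h\le1/\phi(u)\right\}.
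\end{equation}
The function $\phi$ is $C^1$ and is bounded below by $\phi_+=24u^2-60u+\frac{281}4$. The following quadratics have negative discriminant and are therefore positive:
\begin{align}
\phi_+-22u&=24u^2-82u+\tfrac{281}4\,,&
\tfrac38\phi_+-C&=3u^2-\tfrac{35}2u+\tfrac{843}{32}\,,\notag\\
10\phi_+-D&=143u^2-610u+\tfrac{1405}2\,,&
11\phi_+-5(C+E)&=114u^2-560u+\tfrac{2811}4\,.
\end{align}
Thus on $\mathcal T$ we have
\begin{equation}
h<\tfrac1{32}\,,\quad uh<\tfrac1{22}\,,\quad Ch<\tfrac38\,,\quad Dh<10\,,\quad (C+E)h<\tfrac{11}5\,.
\label{bounds}
\end{equation}
Insert the second bound into Eq.~(\ref{poly}) and put $y=u-\frac32$. This gives
\begin{equation}
242\,u'\le242u(1-u)+11F+D=214+4y-222y^2-132y^3\,.
\end{equation}
For $y\ge-\frac12$ the right side is at most $214+4y-156y^2<215$. For $y\ge\frac56$ it is negative. Therefore, on $\mathcal T$,
\begin{equation}
-ux\le u'<\tfrac9{10}\,,\qquad\text{and}\qquad u'<0\quad\text{if}\quad u\ge\tfrac73\,.
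\label{speed}
\end{equation}

We now examine the boundary of $\mathcal T$. The line $h=0$ is invariant. On $u=1$ we have $u'=6h+214h^2\ge0$, and on $u=5/2$ we have $u'<0$. On the upper boundary put $v=u-\frac54$, so that $E=\frac{131}4+45v+24v^2$. Since $(1/h)'=E-1/h$, we find there
\begin{equation}
\left(1/h-\phi\right)'=v\left[45+(24-\kappa)v-2\kappa u'\right].
\label{top}
\end{equation}
For $v>0$ the bracket is $45-48u'$, which is positive by Eq.~(\ref{speed}). For $v\le0$ we have $0\le x\le\frac14$, and the bracket is $84-156x-360u'$. On this arc $h\ge1/44$, $F\ge6+15x$ and $2uD\ge214+622x$. Hence
\begin{equation}
u'\ge-x+\frac{6+15x}{44}+\frac{214+622x}{1936}=\frac{478-654x}{1936}\,.
\end{equation}
So $360u'>88-122x$ and the bracket is negative. In both cases the right side of Eq.~(\ref{top}) is nonnegative. The vector field nowhere points out of $\mathcal T$, so by Nagumo's theorem~\cite{Nagumo} a trajectory which is in $\mathcal T$ stays in it as $k$ increases.

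\subsection{The ultraviolet limit}

Fixed points with $h>0$ lie on the curve $h=1/E$. Along this curve,
\begin{equation}
u'=-\frac{4uA}{E^2}\,P\,,\qquad P=24u^3-59u^2+41u-14=24x^3+13x^2-5x-8\,.
\label{null}
\end{equation}
By Descartes' rule of signs, $P$ has exactly one root with $x>0$, and it is simple. The root is $u_*\approx1.63$, which gives the familiar fixed point $\lambda_*\approx0.193$, $\tilde g_*\approx0.707$.

To exclude cycles we use the Dulac function $u^{-4}h^{-3}$. From Eq.~(\ref{poly}),
\begin{equation}
u^4h^3\left[\partial_u\frac{u'}{u^4h^3}+\partial_h\frac{h'}{u^4h^3}\right]
=2u-5+(71u-23u^2-28)h-20u^2h^2\,.
\label{dulac}
\end{equation}
Drop the last term, which is nonpositive. What remains is affine in $h$. It equals $2u-5$ at $h=0$ and $(21u^2-39u-28)/(22u)$ at $h=1/(22u)$, and both values are negative for $1\le u\le7/3$. Hence the divergence is negative in the simply connected set $\mathcal T\cap\{u\le7/3,\ h>0\}$. A periodic orbit in $\mathcal T$ would lie in this set, because $u'=0$ where $u$ is largest. Dulac's criterion~\cite{Perko} shows that there is none.

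At the fixed point, the expression in Eq.~(\ref{dulac}) is the trace of the Jacobian, which is thus negative. Also $\partial_hh'=-1$ there, so the determinant is minus the $u$-derivative of $-4uAP/E^2$. This is positive, so the fixed point is a sink.

Since $E\le253/2$ on $\mathcal T$, we have $h'\ge3h/256$ whenever $h\le1/128$. A trajectory in $\mathcal T$ with $h>0$ therefore stays away from $h=0$ as $\tau$ increases. By the Poincar\'e-Bendixson theorem~\cite{Perko} its limit set contains the sink, so it converges to the sink. At that point $\eta_N=-2$, and Eq.~(\ref{dimless}) gives $m=2\lambda_*$. We conclude that
\begin{equation}
r\sim\frac{\lambda_*}{\tilde g_*}k^4\,,\qquad \mu\sim2\lambda_*k^2\sim2\sqrt{\tilde g_*\lambda_*\,r}\qquad(k\to\infty)\,.
\label{UV}
\end{equation}
Here and below, $\sim$ means that the ratio of the two sides tends to one.

\subsection{Monotonicity of $r(k)$}

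Differentiating Eq.~(\ref{m}) along the flow gives
\begin{equation}
G\,k\partial_kr=k\partial_k\mu=\frac{k^2Q}{A^2(1-Ch)}\,,\qquad Q=AJ+Ku'\,,
\label{Q}
\end{equation}
where
\begin{align}
J&=(1-Ch)N+Dh(1-Eh)=(1-Ch)(15u-12)+Dh\left[2-(C+E)h\right],\label{J}\\
K&=A\,\partial_uN-N\,\partial_uA=K_0+hK_1\,,\\
K_0&=45+216u-135u^2\,,\qquad K_1=70+1358u-575u^2\,.
\end{align}
Note that $K_0>0$ on $[0,\frac74]$, that $K_1>0$ on $[0,\frac73]$, and that $K_1<872$ everywhere. We show that $Q>0$ on $\mathcal T$ by considering the two signs of $K$.

Suppose first that $K\ge0$. Since $h<1/32$,
\begin{equation}
0\le K<K_0+28=154-54x-135x^2\,,
\end{equation}
which forces $u<19/10$. In that range $2\phi_+-(C+E)=18u^2-100u+\frac{253}2$ is positive, so $J\ge\frac58(3+15x)$. We also have $A>10u$, because $9u^2-15u+7>0$. Together with $u'\ge-ux$ these bounds give
\begin{equation}
Q\ge\frac u4\left(75-241x+216x^2+540x^3\right)>0\,,
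\end{equation}
where the last step uses $241^2<4\cdot75\cdot216$.

Suppose next that $K<0$. Then $u>7/4$, so $A>25$. Eq.~(\ref{bounds}) gives $J\ge\frac58(15u-12)-2>6.9$, and hence $AJ>172$. If $u'\le0$, this already shows that $Q>0$. If $u'>0$, then $u<7/3$ by Eq.~(\ref{speed}), so $K>K_0(7/3)=-186$. Then $Ku'>-168$, and again $Q>0$.

Some restriction on the region is necessary. At $(u,h)=(2,1/30)$, which lies above $\mathcal T$, one has $r>0$ but $J<0$, $K<0$ and $u'>0$. There $r$ decreases with $k$.

\subsection{The infrared ends}

We call a trajectory \emph{weakly coupled} if it meets the rectangle
\begin{equation}
0\le\lambda\le\frac3{10}\,,\qquad 0<\tilde g\le\frac{3\pi}{32}\,.
\label{rect}
\end{equation}
This is the subset $1\le u\le5/2$, $0<h\le1/128$ of $\mathcal T$. The Gaussian fixed point $(u,h)=(1,0)$ is a saddle. Its unstable manifold is tangent to $x=3h$ and so enters the interior of the rectangle. Consequently every trajectory with $G>0$ which passes close enough to the Gaussian fixed point is weakly coupled. These are the trajectories with a long classical regime~\cite{RS05}.

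The sign of $r$ can be read from
\begin{equation}
2uA\,\frac{Gr}{k^2}=uDh+7-24u+29u^2-9u^3\,.
\label{sign}
\end{equation}
Follow a weakly coupled trajectory from the rectangle towards smaller $k$. While it remains in the rectangle, $h$ decreases at least exponentially in $\tau$. This leaves three possibilities, all of which occur. In each we define a lower endpoint $k_0$.

\emph{Type IIa: the trajectory never leaves the rectangle.} Then $h\to0$. On the axis $h=0$ the flow is $u'=u(1-u)$, whose only compact invariant subset in $[1,\frac52]$ is $u=1$. So the trajectory is the unstable manifold of the Gaussian fixed point, that is, the separatrix. We put $k_0=0$.

The unstable manifold of an analytic saddle is analytic, so $\lambda$ is an analytic function of $\tilde g$ on it near the origin. Separating variables in $k\partial_k\tilde g=(2+\eta_N)\tilde g$ then shows that $\tilde g$ is analytic in $k^2$. Thus the usual series
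\begin{equation}
G=G_0\left(1-\omega G_0k^2+\cdots\right),\qquad \Lambda=\nu G_0k^4+\cdots
\end{equation}
converge for small $k$, with $\omega=11/(6\pi)$ and $\nu=1/(8\pi)$. By Eq.~(\ref{rmu}), $k^2$ and $\mu$ are analytic functions of $r$ near $r=0$:
\begin{equation}
k^2=\frac{\omega}{2\nu}G_0r+O(r^2)\,,\qquad \mu=G_0r-\frac{\omega^2}{4\nu}G_0^3r^2+O(r^3)\,.
\label{IR}
\end{equation}
This local argument needs only analytic threshold functions and $\omega,\nu>0$. It therefore applies also to the exponential regulator of~\cite{MGL}, with the corresponding $\omega$ and $\nu$.

\emph{Type IIIa: the trajectory leaves through $u=5/2$.} There the right side of Eq.~(\ref{sign}) is $(12625h-99)/8<0$. Above this scale $r$ increases strictly to $+\infty$, so it has exactly one zero, which we call $k_0$. We write $G_\infty=G(k_0)$ and $\Lambda_\infty=\Lambda(k_0)>0$.

The curve $r=0$ is the ``$\Omega$-line'' of~\cite{RS05}. By Eq.~(\ref{sign}) it has $h<0$ at $u=2$ and $h>1/128$ at $u=5/2$. It thus crosses the rectangle from bottom to top with $\lambda>1/4$. Hence every value $0<G_\infty\Lambda_\infty\le3\pi/128\approx0.07$ occurs.

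\emph{Type Ia: the trajectory leaves through $u=1$.} In the box $0<u\le1$, $0<h\le1/128$ we have $h'>0$ and $u'>u(1-u)$. So the trajectory stays in this box as $k$ decreases, and $u\to0$ as $k\to0$.

The cubic in Eq.~(\ref{sign}) equals $(2u-1)(10u-7)+9u^2(1-u)$. The first term is at least $-1/5$, and it is positive outside $[\frac12,\frac7{10}]$. Inside that interval the second term exceeds $1/2$. Hence $r>0$ in the box.

Along the trajectory $N$ increases with $k$ from $-12$ to a positive value at $u=1$, so $\mu$ has a single zero $k_1$. Where $N\ge0$ in the box, $J$, $K$ and $u'$ are all positive, and so $\partial_k\mu>0$ for all $k\ge k_1$. On the other hand $\mu=k^2m\to0$ as $k\to0$, because $m$ is bounded. By Rolle's theorem $\partial_k\mu$ vanishes somewhere in $(0,k_1)$. We let $k_0$ be its largest zero.

We have proved the following.

\medskip\noindent\textbf{Result 1.} \emph{Every weakly coupled trajectory exists for all large $k$ and converges to $(\tilde g_*,\lambda_*)$. On $(k_0,\infty)$ it satisfies $r>0$ and $\partial_kr>0$, with the asymptotics of Eq.~(\ref{UV}). For types IIa and IIIa, $\Lambda>0$ on this interval and $r\to0$ as $k\to k_0$. For type Ia, $r(k_0)>0$, $\partial_kr(k_0)=0$ and $\mu(k_0)<0$.}

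\section{Bianchi I universe along the full flow}\label{Bianchi}

We take the metric
\begin{equation}
ds^2=-dt^2+\sum_{i=1}^3a_i^2(t)\,(dx^i)^2
\end{equation}
and a comoving perfect fluid with $p=\Omega\rho$, where $-1<\Omega\le1$. We write $\gamma=1+\Omega$, $V=a_1a_2a_3$, $H_i=\dot a_i/a_i$ and $H=\dot V/(3V)$. The improved Einstein equations are
\begin{equation}
R_{\mu\nu}-\tfrac12Rg_{\mu\nu}=8\pi G(k)T_{\mu\nu}-\Lambda(k)g_{\mu\nu}\,,\qquad k=k(t)\,.
\end{equation}
Their trace-free spatial part integrates to
\begin{equation}
H_i=H+\frac{c_i}V\,,\qquad \sum_ic_i=0\,.
\label{Hi}
\end{equation}
The constant $S=\frac12\sum_ic_i^2$ measures the shear. In the notation of~\cite{MGL} it is $l^2(1+\beta+\beta^2)/3$. The remaining equations are
\begin{align}
\dot V^2&=3S+3V^2(8\pi G\rho+\Lambda)\,,\label{con}\\
\ddot V&=3V\left[4\pi G(1-\Omega)\rho+\Lambda\right].\label{evo}
\end{align}
Conservation of matter and the Bianchi identity give
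\begin{equation}
8\pi\rho=\mathcal MV^{-\gamma}\,,\qquad (8\pi\rho\,\partial_kG+\partial_k\Lambda)\,\dot k=0\,,
\label{cons}
\end{equation}
with $\mathcal M$ constant.

Fix a weakly coupled trajectory. We consider all solutions in which $k(t)$ is $C^1$, takes values in $(k_0,\infty)$, and is not constant on any interval. The last condition only removes stretches of classical general relativity. Then $\dot k\ne0$ on a dense set, and by continuity
\begin{equation}
r(k)=\mathcal MV^{-\gamma}
\label{scale}
\end{equation}
at all times. By Result 1, $\mathcal M>0$ and this equation defines $k$ as a smooth, strictly decreasing function of $V$. The domain of this function is $(0,\infty)$ for types IIa and IIIa. For type Ia it is $(0,V_0)$, with $V_0=[\mathcal M/r(k_0)]^{1/\gamma}$.

Define $W(V)=V^2\mu(k(V))$. Eq.~(\ref{rmu}) gives
\begin{equation}
\frac{dW}{dV}=V(2\mu-\gamma Gr)=V\left[(1-\Omega)Gr+2\Lambda\right],
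\label{dW}
\end{equation}
so Eqs.~(\ref{con}) and (\ref{evo}) become
\begin{equation}
\dot V^2=3\left[S+W(V)\right],\qquad \ddot V=\frac32\frac{dW}{dV}\,.
\label{particle}
\end{equation}
Conversely, a solution of Eq.~(\ref{particle}), together with Eqs.~(\ref{Hi}) and (\ref{scale}), solves all the field equations. There is thus no further consistency condition, and $\mathcal M>0$ and $S\ge0$ are arbitrary. During expansion the general solution is
\begin{equation}
t=\int_0^V\frac{dV_1}{\sqrt{3[S+W(V_1)]}}\,,\qquad
a_i\propto V^{1/3}\exp\left(c_i\int\frac{dt}V\right).
\label{quad}
\end{equation}
The convergence of the first integral at $V=0$ is shown below.

For $S>0$ it is convenient to put
\begin{equation}
\Sigma=\sqrt{\frac S{S+W}}\,,\qquad p_i=\frac13+\frac{c_i}{\sqrt{3S}}\,.
\end{equation}
Then $\sum p_i=\sum p_i^2=1$, and during expansion
\begin{equation}
\frac{H_i}{3H}=\frac13+\Sigma\left(p_i-\frac13\right).
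\label{rates}
\end{equation}
So $\Sigma=1$ describes a vacuum Kasner universe and $\Sigma=0$ an isotropic one. On types IIa and IIIa, Eq.~(\ref{dW}) is positive. Hence $\Sigma$ decreases strictly throughout the evolution, including the Planck era.

\subsection{Early times}

By Eqs.~(\ref{UV}) and (\ref{scale}), on all three types of trajectory
\begin{equation}
W\sim2\sqrt{\tilde g_*\lambda_*\mathcal M}\;V^{(3-\Omega)/2}\qquad(V\to0)\,.
\label{Wearly}
\end{equation}
The time integral in Eq.~(\ref{quad}) therefore converges at $V=0$. The time $t=0$ is a curvature singularity, since the square of the Einstein tensor is at least $\mu^2$. For $S=0$ we get $a_i\sim\text{const}\cdot t^{4/(3\gamma)}$, the fixed point solution of~\cite{BR}. For $S>0$ we get $\dot V=\sqrt{3S}\,[1+O(V^{(3-\Omega)/2})]$, and hence
\begin{equation}
a_i=\text{const}\cdot t^{p_i}\left[1+O\left(t^{(3-\Omega)/2}\right)\right],\qquad k\sim\text{const}\cdot t^{-\gamma/4}\,.
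\label{Kasner}
\end{equation}

Eq.~(\ref{Kasner}) includes stiff matter, for which it differs from general relativity. Classically $W$ is constant when $\Omega=1$ and $\Lambda=0$, so the fluid remains important at the singularity and the exponents have $\sum p_i^2<1$~\cite{Jacobs}. Here the weakening of $G$ removes the fluid from the asymptotics.

The same effect occurs with spatial curvature. In general relativity, every diagonal Bianchi VIII or IX solution with a comoving stiff fluid has a quiescent singularity, with $tH_i\to p_i>0$ and $\sum p_i=1$~\cite{Ringstrom}. No such solution exists with the running couplings. Indeed, Eq.~(\ref{scale}) still holds, and we would have $a_i=t^{p_i+o(1)}$ and $V=t^{1+o(1)}$. Then $t^2\mu\to0$ by Eq.~(\ref{UV}). The spatial curvature ${}^{(3)}\!R$ is a linear combination of the ratios $a_i^2a_j^2/V^2$, so $t^2\,{}^{(3)}\!R\to0$ as well. The constraint $\sum_{i<j}H_iH_j=\mu-\frac12{}^{(3)}\!R$ would give $\sum_{i<j}p_ip_j=0$, which is impossible for positive $p_i$.

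\subsection{Type IIa with $\Omega<1$}\label{soft}

By Eq.~(\ref{IR}), $W=G_0\mathcal MV^{1-\Omega}[1+O(V^{-\gamma})]$ at large $V$. So the universe expands forever and $\Sigma\to0$. Define a variable $T$ and constants $q$ and $\xi$ by
\begin{equation}
G_0\mathcal MV^{-\gamma}=\frac4{3\gamma^2T^2}\,,\qquad q=\frac{2(1-\Omega)}{1+\Omega}\,,\qquad \xi^2=\frac{2\omega}{3\nu\gamma^2}\,.
\end{equation}
Define the constant $t_S$ by $S/(G_0\mathcal MV^{1-\Omega})=(t_S/T)^q$. Eqs.~(\ref{IR}) and (\ref{particle}) become
\begin{equation}
\dot T^2=1+\left(\frac{t_S}T\right)^q-\frac{\omega\xi^2G_0}{2T^2}+O(T^{-4})\,,\qquad \frac\xi k=T+O(T^{-1})\,.
\label{T}
\end{equation}
Thus $T\sim t$ and $V\sim\text{const}\cdot t^{2/\gamma}$. Since $\gamma<2$, the integral $\int^\infty dt/V$ converges. For every $S>0$ we obtain
\begin{equation}
a_i\sim\text{const}\cdot t^{2/(3\gamma)}\,,\qquad \Sigma\sim\left(\frac{t_S}t\right)^{(1-\Omega)/(1+\Omega)},\qquad k\sim\frac\xi t\,.
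\label{late}
\end{equation}
In particular, a dust universe always isotropizes.

The values $\omega/(\nu\xi^2)=3/2$ for dust and $8/3$ for radiation agree with~\cite{MGL}. Eq.~(\ref{T}) also shows why that work found $S=0$ for $0<\Omega<1$. In this range $0<q<2$, and $\dot T-1\sim\frac12(t_S/t)^q$ if $S>0$. Integration gives
\begin{equation}
\frac\xi k=t+\text{const}+[1+o(1)]\times
\begin{cases}\dfrac{t_S^q\,t^{1-q}}{2(1-q)}\,,&\Omega\ne\frac13\,,\\[2ex]
\frac12t_S\ln t\,,&\Omega=\frac13\,.\end{cases}
\end{equation}
A series for $k$ in integer powers of $1/t$ would give $\xi/k=t+\text{const}+O(1/t)$. Assuming such a series therefore discards exactly the anisotropic solutions. Similar fractional powers and logarithms appear in the series of~\cite{CIMO,CFMO}.

\subsection{Type IIa with $\Omega=1$}\label{stiff}

Now $W$ increases from $0$ to $G_0\mathcal M$, with $W=G_0\mathcal M+O(V^{-2})$ at large $V$. For $S>0$ the anisotropy $\Sigma$ falls from $1$ to a positive limit $\Sigma_\infty$. Eq.~(\ref{quad}) gives $a_i\sim\text{const}\cdot t^{p_i^+}$ at late times, where
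\begin{equation}
p_i^+=\frac13+\Sigma_\infty\left(p_i-\frac13\right),\qquad \Sigma_\infty=\sqrt{\frac S{S+G_0\mathcal M}}\,.
\label{map}
\end{equation}
This is the exact relation between the exponents at the big bang and those at late times. In general relativity the two sets are equal. The final exponents are all positive if and only if $\Sigma_\infty(1-3\min_ip_i)<1$. Since $p_i\ge-1/3$, this holds whenever $G_0\mathcal M>3S$.

From Eq.~(\ref{IR}) and $V^2\sim3(S+G_0\mathcal M)t^2$ we also find
\begin{equation}
\lim_{t\to\infty}k^2t^2=\frac\omega{6\nu}\left(1-\Sigma_\infty^2\right),
\end{equation}
which recovers the upper bound $\omega/(6\nu)$ of~\cite{MGL}. The late time formulas of Secs.~\ref{soft} and \ref{stiff} use only Eq.~(\ref{IR}), so they hold for the exponential regulator too.

\subsection{Types IIIa and Ia}

On a type IIIa trajectory, $k\to k_0>0$ as $V\to\infty$. By Eq.~(\ref{rmu}), $\mu=\Lambda_\infty+O(V^{-\gamma})$. The universe expands forever, with $H=H_\infty+O(V^{-\gamma})$ and $H_\infty=\sqrt{\Lambda_\infty/3}$. The error is integrable in time, so for $S>0$
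\begin{equation}
a_i\sim\text{const}\cdot e^{H_\infty t}\,,\qquad \Sigma\sim\text{const}\cdot e^{-3H_\infty t}\,.
\label{dS}
\end{equation}
This includes stiff matter. The de Sitter era found in~\cite{RS05} thus survives any amount of shear. It was excluded in~\cite{MGL} by the assumption that $k\to0$.

On a type Ia trajectory, $W$ is positive until $k$ falls to $k_1$. Beyond that point $\mu<0$, and Eq.~(\ref{dW}) shows that $dW/dV<0$. So $W$ decreases strictly from $0$ to $-S_c$, where
\begin{equation}
S_c=|\mu(k_0)|\left[\frac{\mathcal M}{r(k_0)}\right]^{2/\gamma}.
\label{Sc}
\end{equation}
If $S<S_c$, then $S+W$ has a simple zero below $V_0$. By Eq.~(\ref{particle}) the volume reaches this value in finite time and then retraces its evolution to $V=0$. If $S=S_c$, the solution reaches $k_0$ just as the expansion stops.

If $S>S_c$, the solution reaches $V_0$ in finite time with $H>0$. The quantities $H_i$ and $\dot H_i$ stay bounded there, and so does the curvature. However, differentiating Eq.~(\ref{scale}) gives
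\begin{equation}
\dot k=-\frac{3\gamma Hr}{\partial_kr}\to-\infty\,.
\end{equation}
The solution therefore has no continuation with a $C^1$ cutoff. This breakdown never occurs in the flat isotropic model.

We can now state the full classification.

\medskip\noindent\textbf{Result 2.} \emph{Fix a weakly coupled trajectory and $-1<\Omega\le1$. For every $\mathcal M>0$ and all $c_i$ with $\sum c_i=0$ and $S>0$, there is one maximal initially expanding solution in the class considered above, up to a shift of $t$ and rescalings of the $x^i$. It begins at the ultraviolet fixed point with the vacuum Kasner behaviour of Eq.~(\ref{Kasner}). Its future is as follows.}
\begin{itemize}
\item[(i)] \emph{On type IIa it expands forever and $\Sigma$ decreases strictly. It isotropizes as in Eq.~(\ref{late}) if $\Omega<1$, and approaches the exponents of Eq.~(\ref{map}) if $\Omega=1$.}
\item[(ii)] \emph{On type IIIa it expands forever and $\Sigma$ decreases strictly. It approaches de Sitter space as in Eq.~(\ref{dS}).}
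\item[(iii)] \emph{On type Ia it recollapses to the fixed point if $S<S_c$. If $S>S_c$ it ends after a finite time, with bounded curvature and $\dot k\to-\infty$.}
\end{itemize}

\subsection{Cutoffs tied to the expansion rate}

In Eq.~(\ref{Kasner}) the cutoff grows much more slowly than $H\sim1/(3t)$ as $t\to0$. One may instead drop Eq.~(\ref{cons}), allow matter to exchange energy with the couplings, and prescribe the cutoff. We consider
\begin{equation}
k=\zeta H\,,\qquad\text{or}\qquad k=f(V)\ \text{ with $f$ smooth, decreasing and } f(V)\ge\zeta/V\,,
\label{hub}
\end{equation}
for any constant $\zeta>0$. The second class contains the choice $k^2\propto cV^{-\gamma}+3SV^{-2}$, $c\ge0$, which is made on the separatrix in~\cite{CIMO,CFMO}.

Take a weakly coupled trajectory of type IIa or IIIa and let $S>0$. Suppose that $H>0$ and $k>k_0$ at some time $t_1$. Eq.~(\ref{con}) now determines $\rho$. Eq.~(\ref{evo}) is then a second order equation for $V$, which is regular as long as $V>0$ and $k_0<k<\infty$. Let $(t_-,t_1]$ be its maximal interval of existence towards the past, and suppose that $\rho\ge0$ throughout.

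Eqs.~(\ref{con}) and (\ref{evo}) imply
\begin{equation}
\dot H=-\frac S{V^2}-4\pi G\gamma\rho<0\,.
\end{equation}
So $H\ge H(t_1)>0$ and $k\ge k(t_1)$ on the interval. By Result 1, $\lambda\ge\lambda_1$ there for some $\lambda_1>0$. Hence $\ddot V\ge3\lambda_1k^2V>0$ and
\begin{equation}
\sqrt{3S}\le\dot V\le\dot V(t_1)\,.
\end{equation}
It follows that $t_-$ is finite, and maximality forces $V\to0$ as $t\to t_-$. For either cutoff in Eq.~(\ref{hub}), $kV$ is bounded below by some $b>0$. But then
\begin{equation}
\dot V(t_1)\ge3\lambda_1\int_{t_-}^{t_1}k^2V\,dt\ge\frac{3\lambda_1b^2}{\dot V(t_1)}\int_0^{V(t_1)}\frac{dV}V=\infty\,,
\label{contra}
\end{equation}
which is a contradiction. This proves our last result.

\medskip\noindent\textbf{Result 3.} \emph{Take a weakly coupled trajectory of type IIa or IIIa and a cutoff of the form in Eq.~(\ref{hub}). Every solution with $S>0$ which has $H>0$ and $k>k_0$ at a time $t_1$ has $\rho<0$ at some time $t\le t_1$, at nonzero volume and finite $k$.}
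\medskip

The same argument excludes an expanding solution on $(0,t_1]$ with $S>0$, $\rho\ge0$ and $k=\zeta/t>k_0$. In that case $V\ge\sqrt{3S}\,t$, so the first integral in Eq.~(\ref{contra}) diverges at $t=0$. With any of these cutoffs, a universe which comes from the fixed point with nonnegative density must be exactly isotropic.

\section{Conclusions}\label{concl}

We have followed the RG improved Bianchi I universe from the ultraviolet fixed point to the end of its evolution. This rests on a global property of the Einstein-Hilbert flow: weakly coupled trajectories reach the fixed point, and above the scale $k_0$ the density is a strictly increasing function of the cutoff. The same property supplies a proof of existence for complete flat FLRW histories of the kind found numerically in~\cite{RS05}.

At late times the field equations force neither the shear nor the cosmological constant to vanish. On the separatrix all fluids with $\Omega<1$ isotropize, including dust, and on type IIIa trajectories stiff matter does so too. The qualitative quantum effects lie outside the range of the late time series. Stiff matter starts from a vacuum Kasner state, and its exponents change according to Eq.~(\ref{map}). On type Ia trajectories a large shear drives the improved equations to a breakdown. Anisotropy also distinguishes between cutoff prescriptions: the cutoff fixed by the density gives complete histories with $\rho>0$, while Hubble-type cutoffs do not. This does not affect the use of the latter at late times in~\cite{CIMO,CFMO}.

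Our global statements are proved for the pure gravity Einstein-Hilbert flow with the optimized regulator. For the exponential regulator we have proved only the late time statements on the separatrix. To extend Results 2 and 3 to another regulator or to a flow with matter loops, it is enough to establish Result 1 and Eq.~(\ref{IR}) for that flow. We have not addressed inhomogeneous perturbations, or the behaviour which replaces the quiescent singularity in Bianchi types VIII and IX.

\end{document}
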